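\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\rw}[1]{\left[{#1}\right]}
\newcommand{\bir}{{\sf Birk}}
\newcommand{\heap}{{\sf Heap}}
\newcommand{\sort}{{\sf sort}_c}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
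\DeclareMathOperator{\tr}{tr}

\title{Volumes of $c$-Birkhoff polytopes and the largest commutation class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a 2025 paper, Banaian, Chepuri, Gunawan, and Pan showed that the normalized volume of a $c$-Birkhoff polytope is the size of a certain commutation class of reduced words. We bound the size of every commutation class. In a Coxeter group of rank $n$ whose diagram is a path, a class of reduced words of length $\ell$ has at most $e\sqrt{\ell}\,((n+1)/3)^\ell$ elements, and the constant $3$ is optimal for this family of groups. We also give a closed formula and a polynomial-time algorithm for the volume of every $c$-Birkhoff polytope of type $A$ or $B$, that is, for the number of longest chains in the $c$-Cambrian lattice. The largest of these volumes is $(n/\pi)^Ne^{O(n)}$, where $N$ is the length of the longest element. Hence, up to factors $e^{O(n)}$, the largest commutation class of the longest element has between $(n/\pi)^N$ and $(n/3)^N$ words.
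\end{abstract}

\maketitle

\section{Introduction}

The reduced words of an element of a Coxeter group fall into \emph{commutation classes}. For the longest permutation $w_0$ in the symmetric group $A_n$, these classes encode pseudoline arrangements~\cite{Knu92}, rhombus tilings~\cite{Eln97}, and acyclic domains in voting theory~\cite{GR08}. Put $N=\ell(w_0)$. Stanley's formula~\cite{Sta84} shows that the total number of reduced words of $w_0\in A_n$ is
\begin{equation}\label{eq:stanley}
\frac{N!}{1^n3^{n-1}\cdots(2n-1)^1}=\Big(\big(\tfrac{\sqrt e}{4}+o(1)\big)n\Big)^N,\qquad \tfrac{\sqrt e}{4}=0.412\ldots.
\end{equation}
Much less is known about how these words are divided among the classes. One class corresponds to the longest chains of the Tamari lattice and is counted by Thrall's product formula~\cite{Thr52,FN14}. Other special classes have been studied using Auslander--Reiten quivers~\cite{Bed99} and tableaux of moon polyomino shape~\cite{GMS20}. For an arbitrary class, the upper bounds we are aware of are \eqref{eq:stanley} and the elementary bound $\lceil n/2\rceil^N$.

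Answering a question of Davis and Sagan~\cite{DS18}, Banaian, Chepuri, Gunawan, and Pan~\cite{BCGP25} attached a Birkhoff subpolytope $\bir(c)$ to each Coxeter element $c$ of $A_n$ and proved that it is equivalent to an order polytope. They later did the same for $B_n$~\cite{BCGP26}. The normalized volume $v(c)$ of $\bir(c)$ is therefore the size of the commutation class of the $c$-sorting word of $w_0$. It is also the number of longest chains in Reading's $c$-Cambrian lattice~\cite{Rea06}. These results identify the volume without evaluating it. In this paper we evaluate it, and we show how little any other commutation class can exceed the largest such volume. Our main result combines Theorem~\ref{thm:bound}, Theorem~\ref{thm:bipartite}, and Corollary~\ref{cor:largest}.

\medskip
\noindent\textbf{Main Theorem.}
Let $W$ be a Coxeter group of rank $n$ whose diagram is a path. Every commutation class of reduced words of length $\ell\ge1$ in $W$ has at most
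\[
e\sqrt{\ell}\,\Big(\frac{n+1}{3}\Big)^{\ell}
\]
elements. If $W$ is $A_n$ or $B_n$, and $M(W)$ is the largest size of a commutation class of $w_0$, then
\[
\Big(\frac n\pi\Big)^Ne^{O(n)}=\max_c v(c)\le M(W)\le\Big(\frac n3\Big)^Ne^{O(n)}.
\]

\medskip
The number $3$ in the first statement cannot be increased (Section~\ref{sec:sharp}). In the second statement a gap remains between $1/\pi=0.318\ldots$ and $1/3$, and we do not close it in general. We do close it for the classes of $w_0\in A_n$ that admit only $o(n^2)$ braid moves.

Our second result, Theorem~\ref{thm:formula}, is an exact formula for $v(c)$. In type $A_n$ it reads
\[
v(c)=\frac{2^{1-N}}{n^{n/2}}\sum_X\pm\Big(\sum_{x\in X}x\Big)^N\,\big|\det(x^i)_{x\in X,\,i\in I_c}\big|,
\]
where $X$ runs over certain sets of roots of unity, the signs are explicit, and $I_c$ is a set of integers recording $c$. A determinantal version computes $v(c)$ in polynomial time.

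Several of our tools are classical. The proof of the formula uses the free fermion method~\cite{LSM61} and the overlap formula of Onishi and Yoshida~\cite{OY66}. The formula is a relative of Cheong's Vafa--Intriligator formula for the Lagrangian Grassmannian~\cite{Che09}, which involves the same kind of sets $X$. Trigonometric determinants like those of Section~\ref{sec:kernels} were used as eigenfunctions of transfer operators by Baryshnikov and Romik~\cite{BR10}, following Elkies~\cite{Elk03}. All of these methods need a heap in which neighboring letters alternate. The new step is to cut an arbitrary heap into alternating pieces in such a way that the cost of each cut can be controlled.

Section~\ref{sec:background} collects background, and Section~\ref{sec:formula} proves the formula for $v(c)$. Section~\ref{sec:segments} cuts a heap into segments, and Section~\ref{sec:certificates} proves an inequality for each kind of segment. We assemble these inequalities in Section~\ref{sec:main}. Examples are in Section~\ref{sec:examples} and open questions are in Section~\ref{sec:future}.

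\section{Background: heaps and polytopes}\label{sec:background}

Throughout, $W$ has simple reflections $s_1,\dots,s_n$, and distinct $s_i,s_j$ commute exactly when $|i-j|>1$. We write words in the letters $[n]=\{1,\dots,n\}$. The \emph{commutation class} of a word $\rw a=\rw{a_1\cdots a_\ell}$ consists of the words obtained from it by repeatedly swapping adjacent letters that differ by more than $1$. We denote its size by $\kappa(a)$.

\subsection{Heaps}
The poset $\heap(\rw a)$ on $\{1,\dots,\ell\}$ is generated by the relations $u\prec v$ for $u<v$ with $|a_u-a_v|\le1$. The \emph{label} of $u$ is $a_u$. The linear extensions of the heap are in bijection with the commutation class~\cite{Ste96}. For $n\ge2$, two words are in the same class exactly when their restrictions to $\{j,j+1\}$ agree for every $j\in[n-1]$, since these restrictions generate the heap.

\begin{definition}
A word is \emph{admissible} if between any two consecutive occurrences of a letter $k$ there is at least one letter from $\{k-1,k+1\}$. Let $b(a)$ be the number of such pairs of consecutive occurrences that have exactly one such letter between them.
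\end{definition}

Every reduced word in $W$ is admissible, since otherwise commutations would produce a factor $s_ks_k$. In type $A$, the number $b(a)$ counts the braid moves that can be applied to the class of $\rw a$, or equivalently the triangles of its wiring diagram.

\subsection{Order polytopes}
For $\lambda>0$ let
\[
\ord_\lambda(a)=\{t\in(0,\lambda)^\ell\mid t_u<t_v\text{ whenever }u\prec v\}.
\]
This is the interior of a dilated order polytope. We call $t_u$ the \emph{time} of $u$. By~\cite{Sta86},
\begin{equation}\label{eq:volume}
\Vol\ord_\lambda(a)=\kappa(a)\,\lambda^\ell/\ell!\,.
\end{equation}

\subsection{$c$-Birkhoff polytopes}
Let $W$ be $A_n$ or $B_n$, with Coxeter number $h=n+1$ or $h=2n$ respectively, so that $N=nh/2$. For a Coxeter element $c$, the word $\sort(w_0)$ is the lexicographically first subword of $ccc\cdots$ that is a reduced word of $w_0$. The \emph{$c$-singletons} are the elements represented by prefixes of words in its class, and $\bir(c)$ is the convex hull of their permutation matrices. Put
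\[
A_c=\{j\in[n-1]\mid s_j\text{ precedes }s_{j+1}\text{ in }c\}.
\]
We need only the following facts.

\begin{theorem}[\cite{BCGP25,BCGP26}]\label{thm:BCGP}
\leavevmode
\begin{enumerate}[(1)]
\item The normalized volume $v(c)$ of $\bir(c)$ equals $\kappa(\sort(w_0))$. It also equals the number of longest chains in the $c$-Cambrian lattice.
\item\label{it:word} In type $A_n$, write $A_c=\{i_1<\dots<i_r\}$ and $[n-1]\setminus A_c=\{j_1<\dots<j_s\}$. The class of $\sort(w_0)$ contains the concatenation of decreasing runs
\[
\rw{i_1\cdots1}\cdots\rw{i_r\cdots1}\,\rw{n\cdots1}\,\rw{n\cdots(n+1-j_s)}\cdots\rw{n\cdots(n+1-j_1)}.
\]
\item In type $B_n$, we have $\sort(w_0)=c^n$.
\end{enumerate}
\end{theorem}

\section{The volume of $\bir(c)$}\label{sec:formula}

In this section $W$ is $A_n$ or $B_n$ with $n\ge2$. We first set up the notation for the formula.

\begin{notation}
The $2n$ roots of $x^{2n}=(-1)^{n-1}$ form $n$ pairs $\{x,-x\}$, and none of them is purely imaginary. A \emph{transversal} is a set $X$ containing exactly one root from each pair. It is \emph{even} if it has an even number of elements with negative real part. Put
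\[
p(X)=\sum_{x\in X}x,\qquad \chi(X)=\prod_{x\in X,\ \operatorname{Re}x<0}\ii x^n,\qquad D_c(X)=\big|\det(x^i)_{x\in X,\,i\in I_c}\big|,
\]
where $I_c=\{0\}\cup A_c\cup\{-j\mid j\in[n-1]\setminus A_c\}$. If $X$ is even, then $\chi(X)=\pm1$.
\end{notation}

\begin{theorem}\label{thm:formula}
With both sums running over the even transversals,
\[
v(c)=\begin{dcases}
\frac{2^{1-N}}{n^{n/2}}\sum_X\chi(X)\,p(X)^ND_c(X)&\text{in type }A_n,\\
\frac{2^{(n+1)/2-N}}{n^{n/2}}\sum_Xp(X)^ND_c(X)&\text{in type }B_n.
\end{dcases}
\]
Moreover, $v(c)$ can be computed in time polynomial in $n$.
\end{theorem}

\subsection{Words as walks}
View $A\subseteq[n-1]$ as a set of occupied sites. The letter $k$ moves a particle from site $k$ to site $k-1$. Here the letter $n$ brings in a new particle and the letter $1$ discards one. The move is \emph{legal} if $k\in A\cup\{n\}$ and $k-1\notin A$. Put $A^*=\{j\in[n-1]\mid n-j\notin A\}$. Let $A_c'=A_c^*$ in type $A$ and $A_c'=A_c$ in type $B$.

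\begin{lemma}\label{lem:walks}
The class of $\sort(w_0)$ is the set of legal words of length $N$ that lead from $A_c$ to $A'_c$. In each of these words the letters $1$ and $n$ occur $h$ times in total.
\end{lemma}

\begin{proof}
A word is legal from $A$ exactly when, for each $j\in[n-1]$, the letters $j$ and $j+1$ alternate, starting with $j$ if $j\in A$ and with $j+1$ otherwise. Let $m_j$ be the number of occurrences of $j$. The initial and final states determine every difference $m_{j+1}-m_j$, and the length then determines every $m_j$. So the legal words with given endpoints and length, if there are any, form one commutation class.

The word in Theorem~\ref{thm:BCGP}\ref{it:word} discards the particles of $A_c$, sends one particle across all the sites, and then fills the sites $n-j_s,\dots,n-j_1$. It is legal, it ends at $A_c^*$, and $m_1+m_n=(r+1)+(s+1)=n+1$. In type $B$, a reduced word of $c$ is legal from $A_c$ and returns to $A_c$. Hence so does $c^n$, and $m_1+m_n=2n$.
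\end{proof}

\subsection{The transfer operator}
Let $\F$ be the exterior algebra of $\mathbb C^n$, with its usual orthonormal basis indexed by the subsets of $\{0,\dots,n-1\}$. Let $\psi_j$ be left exterior multiplication by the $j$\textsuperscript{th} basis vector. Define
\[
\phi_0=\frac{\psi_0-\psi_0^*}{\sqrt2},\qquad \phi_j=\psi_j\quad(0<j<n),\qquad\phi_n=\frac{\psi_0+\psi_0^*}{\sqrt2},
\]
and extend to all integer indices by the compatible rules
\begin{equation}\label{eq:phi}
\phi_{-k}=(-1)^{k+1}\phi_k^*,\qquad\phi_{k+2n}=(-1)^{n-1}\phi_k.
\end{equation}
The span $V$ of the $\phi_k$ has an inner product given by $f^*g+gf^*=\langle f,g\rangle\,\mathrm{Id}$. Any $2n$ consecutive $\phi_k$ form an orthonormal basis of $V$. Put
\[
T=\sum_{k=1}^n\phi_{k-1}\phi_k^*=\frac12\sum_{k\bmod 2n}\phi_{k-1}\phi_k^*.
\]
The two expressions agree because, by \eqref{eq:phi}, the terms with indices $k$ and $1-k$ are equal. The anticommutation relations give
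\begin{equation}\label{eq:shift}
T\phi_k-\phi_kT=\phi_{k-1}.
\end{equation}
We write $\mathsf S$ for the shift $\phi_k\mapsto\phi_{k-1}$ on $V$.

For $A\subseteq[n-1]$, let $\be_A$ be the basis vector indexed by whichever of $A$ and $A\cup\{0\}$ has odd size. These vectors form a basis of the odd part of $\F$. For $k\in[n]$, the operator $\phi_{k-1}\phi_k^*$ kills $\be_A$ if the move $k$ is illegal. Otherwise it performs the move, with coefficient $1$ for $1<k<n$ and coefficient $1/\sqrt2$ for $k\in\{1,n\}$. For $k=1$, the minus sign in $\phi_0$ cancels the sign that $\psi_1^*$ produces when $0$ is present. For $k=n$, the operator $\psi_{n-1}$ acts on a set of even size and produces no sign. Lemma~\ref{lem:walks} now gives
\begin{equation}\label{eq:matrixelement}
v(c)=2^{h/2}\,\langle\be_{A'_c},T^N\be_{A_c}\rangle.
\end{equation}

A \emph{frame} is an orthonormal tuple $f=(f_1,\dots,f_n)$ in $V$ with $f_if_j+f_jf_i=0$ for all $i,j$. Then the $f_i$ and $f_i^*$ form an orthonormal basis of $V$ and satisfy the same relations as the $\psi_j$ and $\psi_j^*$. As $\dim\F=2^n$, there is a unit vector $w_f$, unique up to a scalar, that is killed by all the $f_i^*$. The unit vector $v_f=f_1\cdots f_nw_f$ spans the common kernel of the $f_i$. For example, $\be_A$ is the vector $v_f$ of the frame
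\begin{equation}\label{eq:frame}
f^A:\qquad\phi_j\ \ (j\in A),\qquad\phi_{-j}\ \ (j\in[n-1]\setminus A),\qquad\frac{\phi_n+(-1)^{|A|}\phi_0}{\sqrt2}.
\end{equation}
The next lemma is a form of the overlap formula of~\cite{OY66}.

\begin{lemma}\label{lem:overlap}
For frames $f,g$ and real $t$, we have $|\langle v_g,e^{tT}v_f\rangle|^2=|\det(\langle g_i,e^{t\mathsf S}f_j\rangle)_{i,j}|$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, $e^{tT}f_je^{-tT}=e^{t\mathsf S}f_j$. Expand these $n$ elements in the basis $g_i,g_i^*$. In their product, only terms containing every $g_i$ can take $w_g$ to $v_g$. Since $f_1\cdots f_n$ is the rank one operator sending $w_f$ to $v_f$, we obtain
\[
\det(\langle g_i,e^{t\mathsf S}f_j\rangle)=\langle v_g,e^{tT}f_1\cdots f_ne^{-tT}w_g\rangle=\langle v_g,e^{tT}v_f\rangle\,\langle w_f,e^{-tT}w_g\rangle.
\]
It remains to see that the last two factors have the same modulus. The algebra $\operatorname{End}\F$ is the Clifford algebra of $V$, so it has a linear anti-automorphism fixing $V$. This map preserves traces and negates $T$ and $T^*$. It sends the projection $P_f=\prod f_if_i^*$ onto $v_f$ to the projection $Q_f=\prod f_i^*f_i$ onto $w_f$. Hence
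\[
\tr(P_ge^{tT}P_fe^{tT^*})=\tr(e^{-tT^*}Q_fe^{-tT}Q_g),
\]
and these traces are the two squared moduli.
\end{proof}

\subsection{Diagonalization}
For each root $x$ put $\eta_x=(2n)^{-1/2}\sum_{k\bmod2n}x^k\phi_k$. These elements form an orthonormal basis of $V$, with
\[
\eta_x^*=-\eta_{-x}\qquad\text{and}\qquad T=\frac12\sum_xx\,\eta_x\eta_x^*.
\]
So each transversal $X$ gives a frame $(\eta_x)_{x\in X}$, whose vector we call $v_X$. The projection $\eta_x\eta_x^*$ fixes $v_X$ if $x\in X$ and kills it otherwise. Therefore the $v_X$ form an orthonormal basis of $\F$, and
\[
Tv_X=\tfrac12p(X)\,v_X.
\]
If $x\notin X$, then $\eta_xv_X$ is a unit multiple of $v_{X'}$, where $X'$ is obtained from $X$ by replacing $-x$ with $x$.

\begin{lemma}\label{lem:spectrum}
\leavevmode
\begin{enumerate}[(1)]
\item\label{it:norm} The operator norm of $T$ is $(2\sin\frac{\pi}{2n})^{-1}$.
\item The vector $v_X$ lies in the odd part of $\F$ if $X$ is even, and in the even part otherwise.
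\item The unitary operator defined by $Rv_X=\chi(X)v_X$ satisfies $R\be_A=\be_{A^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the odd part, the matrix of $T$ is nonnegative. It is irreducible, because every state can reach the empty state and can be reached from it. On the even part, the entries of $T$ have the same absolute values. So the Perron eigenvalue of the odd part is the spectral radius of $T$, and in particular it is an eigenvalue of largest real part. Let $X_0$ be the set of roots with positive real part. We have $p(X_0)=1/\sin\frac\pi{2n}$, and $\operatorname{Re}p(X)<p(X_0)$ for $X\ne X_0$. Thus $v_{X_0}$ is the Perron vector, and we may take all its coordinates in the basis $\be_A$ to be positive. Since $T$ is normal, (1) follows. Since each $\eta_x$ reverses parity, (2) follows.

Next, $R\eta_xR^{-1}=\ii x^n\eta_x$ for every root $x$. This is immediate if $\operatorname{Re}x<0$. If $\operatorname{Re}x>0$, the factor is $(\ii(-x)^n)^{-1}$, which again equals $\ii x^n$. Hence $R\phi_kR^{-1}=\ii\phi_{k-n}$. By \eqref{eq:frame}, the odd vector $R\be_A$ is killed by $\psi^*_{n-j}$ for $j\in A$ and by $\psi_{n-j}$ for $j\in[n-1]\setminus A$. So it is a unit multiple of $\be_{A^*}$. As $R$ fixes the positive vector $v_{X_0}$, each of these multiples is $1$.
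\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $X$ be even and $A=A_c$. By Lemma~\ref{lem:overlap}, $|\langle v_X,\be_A\rangle|^2=|\det(\langle\eta_x,f^A_j\rangle)|$. Changing the sign of $\phi_0$ in \eqref{eq:frame} gives the frame of a basis vector in the even part. That vector is orthogonal to $v_X$, so its determinant is zero. Subtracting the two determinants lets us replace the last element of $f^A$ by $\pm\sqrt2\,\phi_0$. Therefore
\[
|\langle v_X,\be_A\rangle|^2=\sqrt2\,(2n)^{-n/2}D_c(X).
\]
Now expand \eqref{eq:matrixelement} in the basis $v_X$, using $\be_{A'_c}=R\be_A$ in type $A$. This gives both formulas.

For the algorithm, put $G(t)=\langle\be_{A_c'},e^{tT}\be_{A_c}\rangle$, so that $v(c)=2^{h/2}N!\,[t^N]G(t)$. By Lemma~\ref{lem:overlap} and analyticity,
\begin{equation}\label{eq:det}
G(t)^2=\pm\det\big(\langle f_i^{A_c'},e^{t\mathsf S}f_j^{A_c}\rangle\big)_{i,j=1}^n,
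\end{equation}
with a sign independent of $t$. As $\mathsf S$ is a signed permutation matrix of size $2n$, this determinant can be computed modulo $t^{2N+1}$ in polynomial time, working over $\mathbb Q(\sqrt2)$. The series $G$ has nonnegative coefficients and order at most $N$. So its coefficients up to $t^N$ are found one after another from \eqref{eq:det}.
\end{proof}

\section{Cutting a heap into segments}\label{sec:segments}

Fix an admissible word $\rw a$ of length $\ell\geq 1$ and a number $\lambda>0$. In this section we construct two coordinate systems on $\ord_\lambda(a)$. One reveals the times in increasing order of label, and the other in decreasing order.

\subsection{Tracks and pockets}
For $0\le j\le n$, \emph{track} $j$ is the chain of heap elements with label $j$ or $j+1$, together with a first element $\hat0$ of time $0$ and a last element $\hat1$ of time $\lambda$. We split the track into \emph{blocks}. These are the two \emph{boundary blocks} $\{\hat0\}$ and $\{\hat1\}$, the maximal runs of elements with label $j$, called \emph{lower blocks}, and the maximal runs with label $j+1$, called \emph{upper blocks}.

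A pair of consecutive elements of a track is a \emph{link} if they lie in different blocks, and a \emph{pocket} if they lie in the same block. A pocket is upper or lower according to its block. The \emph{length} of a link, pocket, or block is the difference between its last and first times.

Consider an upper pocket of track $j$. It consists of two consecutive occurrences of $j+1$ with no $j$ between them. By admissibility, the elements of label $j+2$ between them form a nonempty set, which is an upper block of track $j+1$. We call this block the \emph{cap} of the pocket. The two links adjacent to the cap are the \emph{legs} of the pocket, and the pockets inside the cap are its \emph{children}. In the same way, a lower pocket of track $j$ has a cap, which is a lower block of track $j-1$, as well as two legs and some children. In both cases,
\begin{equation}\label{eq:pocket}
\text{the length of a pocket is the sum of the lengths of its legs and its children.}
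\end{equation}
A block is the cap of at most one pocket, so the pockets form a forest. We give a leg \emph{weight} $1$ if its pocket is a root of this forest, and weight $2$ otherwise. The pockets without children are exactly the pairs counted by $b(a)$. Hence there are at most $b(a)$ roots, and at most $2b(a)$ legs of weight $1$.

\subsection{Segments}
\begin{definition}
Caps and boundary blocks are called \emph{walls}, and all other blocks are \emph{free}. A \emph{segment} $\sigma$ is a sequence $B_0,\dots,B_q$ of consecutive blocks of a track, with $q\ge1$, in which $B_0$ and $B_q$ are walls and the other blocks are free.
\end{definition}

\begin{notation}\label{not:segment}
For a segment $\sigma$, let $x_1,\dots,x_q$ be the lengths of its links, and put
\[
z_i=x_1+\dots+x_i,\qquad L=z_q,\qquad y_0=x_1,\qquad y_q=x_q.
\]
Let $\Lambda\subseteq\{0,q\}$ be the set of $i$ for which $B_i$ is a cap. For $i\in\Lambda$, the number $y_i$ is the length of a leg of the pocket with cap $B_i$. Let $\delta_i$ be the weight of that leg. When $q=1$, one link may be a leg of two pockets, and it then counts as two legs. The \emph{type} of $\sigma$ is $(q,\Lambda,\delta)$ and its \emph{degree} is $d=q-1+|\Lambda|$. For $\eps\in\mathbb Z/2$, put
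\[
y^\eps=(y_i\mid i\in\Lambda,\ i\equiv\eps),\qquad z^\eps=(z_i\mid 0<i<q,\ i\equiv\eps).
\]
Upper and lower blocks alternate along a track. So we may choose $\eps(\sigma)$ such that a non-boundary block $B_i$ is upper exactly when $i\equiv\eps(\sigma)$. We abbreviate the superscripts $\eps(\sigma)$ and $\eps(\sigma)+1$ by $\uparrow$ and $\downarrow$.
\end{notation}

\begin{example}
Let $\rw a=\rw{1214321432}$, a reduced word of $w_0\in A_4$. With caps in bold, its tracks have labels
\[
\hat0\,111\,\hat1,\qquad\hat0\,1\mathbf21\mathbf212\,\hat1,\qquad\hat0\,23232\,\hat1,\qquad\hat0\,4\mathbf343\,\hat1,\qquad\hat0\,44\,\hat1.
\]
Track $1$ has three segments, with $(q,|\Lambda|)=(2,1),(2,2),(3,1)$. The degrees of the segments in the five tracks add up to $1+8+5+5+1=20$, which is twice the length of the word.
\end{example}

\begin{lemma}\label{lem:length}
At every point of $\ord_\lambda(a)$ we have $\sum_\sigma\big(L+\sum_{i\in\Lambda}\delta_iy_i\big)\le(n+1)\lambda$.
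\end{lemma}

\begin{proof}
Each of the $n+1$ tracks has total length $\lambda$. The links contribute $\sum_\sigma L$. By \eqref{eq:pocket}, each leg contributes to the length of its own pocket and of every ancestor of that pocket. So the pockets contribute at least $\sum_\sigma\sum_{i\in\Lambda}\delta_iy_i$.
\end{proof}

\begin{lemma}\label{lem:coordinates}
The entries of $y^\uparrow_\sigma$ and $z^\uparrow_\sigma$, over all segments $\sigma$, form an affine coordinate system on $\mathbb R^\ell$ with Jacobian $\pm1$. If $\sigma$ lies in track $j$, then $L_\sigma$ and $z_\sigma^\downarrow$ depend only on the coordinates $y^\uparrow$ and on the coordinates $z^\uparrow$ from tracks $0,\dots,j-1$.

The same holds with the arrows exchanged and the tracks taken in decreasing order. In particular, the degrees of all the segments add up to $2\ell$.
\end{lemma}

\begin{proof}
An element of label $j+1$ is either the first element of an upper block of track $j$ or the second element of an upper pocket of that track. Upper caps are in bijection with upper pockets. So $\ell$ is the number of free upper blocks plus twice the number of upper pockets. This is the number of proposed coordinates.

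The entries of the $y^\uparrow_\sigma$ are the lengths of the legs of all upper pockets. By \eqref{eq:pocket}, they determine the lengths of all upper pockets and upper blocks. Suppose inductively that the times of the elements of label $j$ have been recovered; for $j=0$ there are none. Each upper cap of track $j$ is joined by a leg to an element of label $j$. So we know the times in all walls and all lower blocks of track $j$, and the lengths of all its blocks. In a segment of this track,
\[
z_i=(\text{first time in }B_i)-(\text{last time in }B_0)-\sum_{0<m<i}(\text{length of }B_m).
\]
This determines $L$ and $z^\downarrow$. It also shows that $z^\uparrow$ determines the times in the free upper blocks, which completes the recovery of the times of label $j+1$.

The formulas in both directions are affine with integer linear parts, so the Jacobian is $\pm1$. The second statement follows from the symmetry $k\mapsto n+1-k$ of the labels. A segment of degree $d$ contributes $d$ coordinates to the two systems together.
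\end{proof}

\section{Certificates}\label{sec:certificates}

We will build a density in each of the two coordinate systems, one segment at a time, so that the product of the two densities is large at every point. This section provides the factors. We fix a type $(q,\Lambda,\delta)$ and use Notation~\ref{not:segment} for an arbitrary point $x\in\mathbb R_{>0}^q$.

\begin{definition}\label{def:certificate}
A \emph{certificate of cost $K$} consists of nonnegative measurable functions $g^\eps(y^\eps)$ and $k^\eps(z_1,\dots,z_q)$, for $\eps=0,1$, with the following properties.
\begin{enumerate}[(C1)]
\item\label{C1} $\int g^\eps\,dy^\eps\le1$, where the integral is over the positive orthant.
\item\label{C2} $\int k^\eps\,dz^\eps\le1$ for all fixed $z^{\eps+1}$ and $L$, where the integral is over $0<z_1<\dots<z_q$.
\item\label{C3} $g^0g^1k^0k^1\ge K^{-1}\exp\big(-2L-2\sum_{i\in\Lambda}\delta_iy_i\big)$ for all $x\in\mathbb R_{>0}^q$.
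\end{enumerate}
If $y^\eps$ or $z^\eps$ has no entries, we take the corresponding function to be $1$.
\end{definition}

A certificate for weights $\delta_i=1$ is also a certificate, of the same cost, for any other weights.

\subsection{The basic certificate}\label{sec:kernels}
Put $r=\lfloor(q-1)/2\rfloor$ and $\omega_j=(q-2j)\pi/(2L)$. Define
\[
S=\big|\det(\sin\omega_jz_{2i})_{i,j=1}^{r}\big|,\qquad C=\big|\det(\cos\omega_jz_{2i-1})_{i,j=1}^{\lfloor q/2\rfloor}\big|,\qquad\gamma_q=\prod_{j=1}^r\frac{2}{(q-2j)\pi}.
\]

\begin{lemma}\label{lem:kernels}
The functions
\[
k^0=\frac{S}{\gamma_qL^r\,C}\qquad\text{and}\qquad k^1=\frac{C}{\gamma_qL^{q-1-r}\,S}
\]
satisfy \ref{C2} with equality.
\end{lemma}

\begin{proof}
In either determinant, divide each row by its entry of lowest frequency, which is positive on $(0,L)$. The columns become polynomials in $\cos(\pi z/L)$ of degrees $0,1,2,\dots$, in reverse order. By Vandermonde's formula, the determinant is nonzero and of constant sign on the ordered region. We may therefore integrate it row by row, each $z_i$ ranging over $(z_{i-1},z_{i+1})$, where $z_0=0$. Note that $\omega_1\cdots\omega_r=(\gamma_qL^r)^{-1}$.

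The integral of $S$ over $z^0$ is
\[
\gamma_qL^r\,\big|\det(\cos\omega_jz_{2i-1}-\cos\omega_jz_{2i+1})_{i,j=1}^r\big|=\gamma_qL^rC.
\]
For odd $q$ the equality holds because $\cos\omega_jL=0$. For even $q$ it holds because the last column in the definition of $C$ consists of ones.

Integrating $C$ over $z^1$ gives the entries $(\sin\omega_jz_{2i}-\sin\omega_jz_{2i-2})/\omega_j$. Row operations reduce them to $\sin(\omega_jz_{2i})/\omega_j$, read as $z_{2i}$ when $\omega_j=0$. For odd $q$ the integral is thus $\gamma_qL^rS$. For even $q$ the last row is $(0,\dots,0,L)$, and the integral is $\gamma_qL^{r+1}S$.
\end{proof}

The product of these two functions is $\gamma_q^{-2}L^{1-q}$. Put
\[
K_q=\gamma_q^2\,\sup_{L>0}L^{q-1}e^{-2L}=\gamma_q^2\Big(\frac{q-1}{2e}\Big)^{q-1}.
\]
Giving each leg the density $2\delta_ie^{-2\delta_iy_i}$, we obtain the \emph{basic certificate}, of cost
\begin{equation}\label{eq:basic}
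K_q\prod_{i\in\Lambda}\frac1{2\delta_i}.
\end{equation}
The first values are
\[
K_1=1,\quad K_2=\frac1{2e},\quad K_3=\frac4{\pi^2e^2},\quad K_4=\frac{27}{8\pi^2e^3},\quad K_5=\frac{256}{9\pi^4e^4},\quad K_6=\frac{3125}{128\pi^4e^5}.
\]

\begin{lemma}\label{lem:step}
For all $q\ge1$ we have $K_{q+2}\le K_q/\pi^2$.
\end{lemma}

\begin{proof}
We have $\gamma_{q+2}/\gamma_q=2/(q\pi)$. The function $m(u)=u\log(u/2e)$ has the concave derivative $\log(u/2)$, so $m(q+1)-m(q-1)\le2\log(q/2)$.
\end{proof}

\subsection{Short segments}
The basic certificate is too expensive for a few short segments, which we treat separately.

\begin{lemma}\label{lem:short}
For any weights, there are certificates with the following costs.
\[
\begin{array}{c|ccccc}
(q,|\Lambda|)&(1,1)&(1,2)&(2,2)&(3,2)&(4,2)\\\hline
\text{cost}&1/4&1/9&1/32&(7/64)^2&1/250
\end{array}
\]
\end{lemma}

\begin{proof}
We may assume that all weights are $1$.

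\textbf{Case i: $q=1$.} With one leg, use the density $4e^{-4x_1}$. With two legs, use $g^0=g^1=3e^{-3x_1}$.

\textbf{Case ii: $q=2$.} Here $y^0=(x_1,x_2)$. Take $g^0=32(x_1+x_2)e^{-4(x_1+x_2)}$ and $k^1=1/L$. Both integrate to $1$, and their product is $32e^{-4L}$.

\textbf{Case iii: $q=3$.} Let $u(x)=\max(e^{-x},e^x/4)$. For $z\le\log2$ we have $\int_0^zu=1-e^{-z}\le e^z/4$, and for $z\ge\log2$ we have $\int_0^zu=e^z/4$. Hence
\[
k^1=4u(x_1)e^{-x_1-x_2}\qquad\text{and}\qquad k^0=4u(x_3)e^{-x_2-x_3}
\]
satisfy \ref{C2}. Also $\int_0^\infty e^{-3x}u(x)^{-1}dx=\frac38+\frac1{16}=\frac7{16}$, so we may give each leg the density $\frac{16}7e^{-3x}/u(x)$. The product of the four functions is $(64/7)^2e^{-4x_1-2x_2-4x_3}$, as required.

\textbf{Case iv: $q=4$.} Put
\[
\theta(y)=\sin\frac{\pi y}L,\qquad\Theta=\int_{z_1}^{z_3}\theta(y)\,dy,\qquad\mu=\frac{\sinh L}{1+\pi^2/L^2},
\]
and take
\[
k^0=\frac{\theta(z_2)}{\Theta},\qquad k^1=\frac{\Theta\,\cosh x_1\cosh x_4}{\mu\,\theta(z_2)}.
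\]
Clearly $\int k^0dz_2=1$. Exchanging the order of integration shows that the integral of $\Theta\cosh x_1\cosh x_4$ over $z_1,z_3$ is $F(z_2)$, where
\[
F(z)=\int_0^L\sinh(\min(y,z))\,\sinh(L-\max(y,z))\,\theta(y)\,dy.
\]
We have $F-F''=(\sinh L)\,\theta$ and $F(0)=F(L)=0$. So $F=\mu\theta$, and $k^1$ satisfies \ref{C2}.

Let $\alpha=\int_0^\infty e^{-2x}(\cosh x)^{-1}dx=2-\pi/2$, and give each leg the density $e^{-2x}/(\alpha\cosh x)$. The product of all the functions is $e^{-2x_1-2x_4}/(\alpha^2\mu)$. It remains to bound $\alpha^2\mu e^{-2L}$. The AM--GM inequality gives $\pi^2+L^2\ge4(\pi^2/3)^{3/4}L^{1/2}>9.7\,L^{1/2}$. Also $L^{3/2}e^{-L}\le(3/2e)^{3/2}<0.41$ and $\alpha^2<0.185$. Therefore
\[
\alpha^2\mu e^{-2L}\le\frac{\alpha^2L^2e^{-L}}{2(\pi^2+L^2)}<\frac{0.185\cdot0.41}{19.4}<\frac1{250}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cost}
Consider a type of degree $d$ with exactly $\nu$ legs of weight $1$.
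\begin{enumerate}[(1)]
\item It has a certificate of cost at most $3^{-d}$.
\item It has a certificate of cost at most $\pi^{-d}(\pi/e)^{\nu}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The five costs in Lemma~\ref{lem:short} are at most $3^{-1},3^{-2},3^{-3},3^{-4},3^{-5}$ respectively. For all other types we use the basic certificate, whose cost is at most $2^{-|\Lambda|}K_q$. By Lemma~\ref{lem:step} and $\pi^2>9$, it is enough to check the two smallest remaining values of $q$ for each $|\Lambda|$. Using $e>2.7$ and $(\pi e)^2>72$, we find
\[
K_1=1,\quad K_2<\frac13;\qquad\frac{K_2}2<\frac1{3^2},\quad\frac{K_3}2<\frac1{3^3};\qquad\frac{K_5}4<\frac1{3^6},\quad\frac{K_6}4<\frac1{3^7}.
\]

(2) By \eqref{eq:basic} and $4>\pi$, the basic certificate suffices whenever $\pi^{q-1}K_q\le(2/e)^\nu$. We have $\pi^2K_3=(2/e)^2$ and $\pi^3K_4<(2/e)^2$, so Lemma~\ref{lem:step} covers all $q\ge3$. The inequality also holds for $q=2$ with $\nu\le1$, and for $q=1$ with $\nu=0$. In the remaining cases we use Lemma~\ref{lem:short}. For $q=2$ and $\nu=2$ we have $1/32<1/(\pi e^2)$. For $q=1$ and $\nu\ge1$ we have $1/4<1/e$ if there is one leg, and $1/9<1/(\pi e)<1/e^2$ if there are two.
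\end{proof}

\section{Main Results}\label{sec:main}

We now combine the certificates into a bound for the whole heap.

\begin{theorem}\label{thm:bound}
Let $\rw a$ be an admissible word of length $\ell\ge1$ in the letters $[n]$; for example, any reduced word in $W$. Then
\[
\kappa(a)\le e\sqrt\ell\,\Big(\frac{n+1}3\Big)^\ell\qquad\text{and}\qquad\kappa(a)\le e\sqrt\ell\,\Big(\frac\pi e\Big)^{b(a)}\Big(\frac{n+1}\pi\Big)^\ell.
\]
\end{theorem}

\begin{proof}
Choose a certificate for each segment, and let $K$ be the product of their costs. Extend the functions in each certificate by zero outside their domains, and define two functions on $\mathbb R^\ell$ by
\[
P^\uparrow=\prod_\sigma g_\sigma^\uparrow k_\sigma^\uparrow,\qquad P^\downarrow=\prod_\sigma g_\sigma^\downarrow k_\sigma^\downarrow.
\]

We claim that $\int P^\uparrow\le1$. Use the first coordinate system of Lemma~\ref{lem:coordinates}. For $\sigma$ in track $j$, the function $k^\uparrow_\sigma$ depends on $z_\sigma^\uparrow$ and on the parameters $z_\sigma^\downarrow$ and $L_\sigma$. These parameters involve no coordinate $z^\uparrow$ from tracks $j,\dots,n$. So we can integrate out the $z^\uparrow_\sigma$ in tracks $n,n-1,\dots,0$, in this order, and each integral is at most $1$ by \ref{C2}. We then integrate out the $y_\sigma^\uparrow$ using \ref{C1}. This proves the claim, and symmetrically $\int P^\downarrow\le1$.

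By \ref{C3} and Lemma~\ref{lem:length}, we have $P^\uparrow P^\downarrow\ge K^{-1}e^{-2(n+1)\lambda}$ on $\ord_\lambda(a)$. The Cauchy--Schwarz inequality gives
\[
K^{-1/2}e^{-(n+1)\lambda}\Vol\ord_\lambda(a)\le\int\sqrt{P^\uparrow P^\downarrow}\le1.
\]
Take $\lambda=\ell/(n+1)$. By \eqref{eq:volume} and the inequality $\ell!\le e\sqrt\ell\,(\ell/e)^\ell$,
\[
\kappa(a)\le\frac{\ell!\,e^\ell}{\ell^\ell}(n+1)^\ell\sqrt K\le e\sqrt\ell\,(n+1)^\ell\sqrt K.
\]
The degrees add up to $2\ell$, and at most $2b(a)$ legs have weight $1$. By Proposition~\ref{prop:cost}, we can therefore achieve $K\le3^{-2\ell}$, and we can also achieve $K\le\pi^{-2\ell}(\pi/e)^{2b(a)}$.
\end{proof}

For the lower bound we use the \emph{bipartite} Coxeter element $c_1c_2$, where $c_1=s_1s_3s_5\cdots$ and $c_2=s_2s_4s_6\cdots$.

\begin{theorem}\label{thm:bipartite}
Let $W$ be $A_n$ or $B_n$ with $n\ge 2$. Every Coxeter element satisfies
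\[
v(c)\le2^{h/2}\Big(2\sin\frac\pi{2n}\Big)^{-N}=O\big(2^{h/2}(n/\pi)^N\big),
\]
and the bipartite one satisfies $v(c_1c_2)=(n/\pi)^Ne^{O(n)}$.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:matrixelement} and Lemma~\ref{lem:spectrum}\ref{it:norm}, since $2\sin\frac\pi{2n}=\frac\pi n(1+O(n^{-2}))$ and $N\le n^2$.

For $c=c_1c_2$, the set $A_c$ consists of the odd sites. By Lemma~\ref{lem:walks}, the class of $\sort(w_0)$ contains the word $\rw a=c_1c_2c_1\cdots$ with $h$ factors. Take $\lambda=1$. Each of the tracks $1,\dots,n-1$ has $h$ heap elements, whose labels alternate starting with the odd one. So Lemma~\ref{lem:kernels} applies to the times in each of these tracks, with $q=h+1$ and $L=1$.

Write $t^{(j)}$ for the vector of times of label $j$. Put $E_j=C(t^{(j)})$ for odd $j$ and $E_j=S(t^{(j)})$ for even $j$. The functions $\cos\omega_jz$ are orthogonal on $[0,1]$, so $2^rE_1^2$ is a probability density for the ordered vector $t^{(1)}$. Given $t^{(j)}$, choose $t^{(j+1)}$ with the density $E_{j+1}/(\gamma_qE_j)$ from Lemma~\ref{lem:kernels}. The result is a probability density on $\ord_1(a)$ equal to
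\[
2^r\gamma_q^{-(n-1)}E_1E_n.
\]
With $m=\lceil h/2\rceil$, Hadamard's inequality gives $E_1E_n\le m^m$. Hence $\Vol\ord_1(a)\ge\gamma_q^{n-1}(2m)^{-m}$. By Stirling's formula,
\[
\gamma_{h+1}=\frac{(2/\pi)^{\lfloor h/2\rfloor}}{(h-1)!!}=\Big(\frac{2e}{\pi h}\Big)^{h/2}e^{O(1)},
\]
and $(2m)^m=h^{h/2}e^{O(n)}$. So $\Vol\ord_1(a)\ge(2e/\pi h)^Ne^{-O(n)}$. Multiplying by $N!\ge(nh/2e)^N$ gives $v(c_1c_2)\ge(n/\pi)^Ne^{-O(n)}$.
\end{proof}

\begin{corollary}\label{cor:largest}
\leavevmode
\begin{enumerate}[(1)]
\item For $W=A_n$ or $B_n$, we have $(n/\pi)^Ne^{-O(n)}\le M(W)\le(n/3)^Ne^{O(n)}$.
\item A commutation class of $w_0\in A_n$ that admits $b$ braid moves has at most $v(c_1c_2)\,(\pi/e)^b\,e^{O(n)}$ words. If $b=o(n^2)$, it has at most $(n/\pi+o(n))^N$ words.
\item Each commutation class of $w_0\in A_n$ contains a fraction at most $(\frac4{3\sqrt e}+o(1))^N$ of all the reduced words of $w_0$, where $\frac4{3\sqrt e}=0.808\ldots$.
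\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:bound} and~\ref{thm:bipartite} with $(1+1/n)^N=e^{O(n)}$. For (3), use \eqref{eq:stanley}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The orientations of $A_4$}
For $n=4$ there are eight even transversals. They form two orbits under multiplication by $\ii$, represented by
\[
X_0=\{e^{\pm\pi\ii/8},e^{\pm3\pi\ii/8}\}\qquad\text{and}\qquad X_1=\{e^{\pm\pi\ii/8},e^{\pm5\pi\ii/8}\}.
\]
The summands in Theorem~\ref{thm:formula} are constant on each orbit. We have $p(X_0)^2=4+2\sqrt2$, $p(X_1)^2=4-2\sqrt2$, and $\chi(X_1)=-1$. Hence
\[
v(c)=\frac{(58+41\sqrt2)\,D_c(X_0)-(58-41\sqrt2)\,D_c(X_1)}{16}.
\]
Up to symmetry there are three Coxeter elements, with the following volumes.
\[
\begin{array}{c|c|c|c|c}
c&I_c&D_c(X_0)&D_c(X_1)&v(c)\\\hline
s_1s_2s_3s_4&\{0,1,2,3\}&4\sqrt2-4&4\sqrt2+4&12\\
s_1s_2s_4s_3&\{0,1,2,-3\}&4\sqrt2&4\sqrt2&41\\
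s_1s_3s_2s_4&\{0,1,-2,3\}&4\sqrt2+4&4\sqrt2-4&70
\end{array}
\]

\subsection{Tamari and bipartite orientations}
For $c=s_1\cdots s_n$ in $A_n$, Thrall's formula shows that $v(c)$ is $2^{-\binom n2}$ times the number in \eqref{eq:stanley}. So $v(c)^{1/N}/n$ tends to $\sqrt e/8=0.206\ldots$. For the bipartite orientation the limit is $1/\pi=0.318\ldots$, by Theorem~\ref{thm:bipartite}. Thus two $c$-Birkhoff polytopes of the same dimension $N$ can have volumes that differ by a factor of $(1.544\ldots+o(1))^N$.

\subsection{Sharpness of the constant $3$}\label{sec:sharp}
Let $n+1=3m$, and let $W$ be the Coxeter group in which every product $s_is_{i+1}$ has infinite order. The word
\[
\rw{12}^k\,\rw{45}^k\cdots\rw{(3m-2)(3m-1)}^k
\]
is reduced, of length $\ell=2km$. Its heap is a disjoint union of $m$ chains, so its class has $\ell!/(2k)!^m$ elements. As $k\to\infty$, the $\ell$\textsuperscript{th} root of this number tends to $m=(n+1)/3$. Apart from a bounded number, all segments of this word have $(q,|\Lambda|)=(1,2)$, the type whose cost in Lemma~\ref{lem:short} is exactly $3^{-d}$.

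\section{Future Work}\label{sec:future}

The main question left open is which end of Corollary~\ref{cor:largest}(1) is correct.

\begin{question}
Is $M(A_n)=(n/\pi+o(n))^N$? More strongly, is the bipartite class the largest commutation class of $w_0$ for every $n$?
\end{question}

By Corollary~\ref{cor:largest}(2), a negative answer to the first part would need classes with order $n^2$ braid moves. By Section~\ref{sec:sharp}, a positive answer must use more about reduced words than admissibility.

The walks of Section~\ref{sec:formula} make sense for every finite Coxeter group, but our diagonalization needs the diagram to be a path.

\begin{question}
Is there an analogue of Theorem~\ref{thm:formula} for the longest chains of Cambrian lattices of type $D$, or for the whole Ehrhart polynomial of $\bir(c)$?
\end{question}

\end{document}
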